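\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Rpp}{\mathbb{R}_{>0}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\Pos}{\textsc{Pos}}
\newcommand{\Test}{\textsc{Test}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\supp}{\operatorname{supp}}

\title{The complexity of homogeneous linear equations\\ over polynomial semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

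\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of solving $k$ homogeneous linear equations in non-zero polynomials from $\N[X_1,\dots,X_m]$. The problem is in PTIME when $k$ is fixed and $m\le 2$. For fixed $m\ge1$ it is coNP-complete in every other case, and for unbounded $m$ it is EXPSPACE-complete. Polynomial time was previously known for $k=m=1$. The upper bounds come from a local-global principle that, for fixed $m$, involves only polynomially many directions at infinity. We also show that a single inhomogeneous equation over $\N[X]$ is undecidable.

As an application, we obtain a dichotomy for the Identity Problem and the Group Problem in finitely generated metabelian groups. Both are coNP-complete if the group contains $\Z\wr\Z$, and both are in PTIME otherwise.
\end{abstract}

\section{Introduction}

A linear equation over a polynomial semiring combines a question about modules with a question about positivity. Even in one variable this combination is hard: Narendran~\cite{Nar} proved that inhomogeneous linear systems over $\N[X]$ are undecidable. Homogeneous systems behave better. Given integer polynomials $h_{ji}\in\Z[X_1,\dots,X_m]$, we ask whether
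\begin{equation}\label{eq:main}
f_1h_{j1}+\dots+f_nh_{jn}=0,\qquad j=1,\dots,k,
\end{equation}
has a solution with all $f_i\in\N[X_1,\dots,X_m]\setminus\{0\}$. We call this problem $\Pos(m,k)$.

Dong~\cite{Dong1} showed that $\Pos(1,1)$ is in PTIME. The general problem is decidable by a local-global principle of Einsiedler, Mouat and Tuncel~\cite{EMT}, which Dong~\cite{Dong2,Dong3} extended to solutions with degree constraints. These papers prove decidability, and we know of no earlier complexity bound beyond $\Pos(1,1)$. In this paper we classify $\Pos(m,k)$ for all $m$ and $k$.

The principle of~\cite{EMT} has one condition for each point of $\Rpp^m$ and one for each direction at infinity. The algorithms of~\cite{EMT,Dong3} handle the latter by induction on $m$, running through the initial modules of the solution module. These depend on a direction and on a vector of $n$ degrees, so there may be exponentially many of them. In Section~\ref{sec:locglob} we show that short integer directions suffice, and that the degrees can be confined to a short interval. In Section~\ref{sec:upper} we find the degrees by lowering them one at a time. This search is modelled on value iteration for max-closed constraints~\cite{BNR}.

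The lower bounds are proved in Section~\ref{sec:lower}. The closest earlier result is due to Bresler, Guo and Polyanskiy~\cite{BGP}: it is coNP-complete whether a linear program with one real parameter is feasible for all values of the parameter. We use a different reduction, because our application needs negative instances with no non-zero solution at all. It rests on the classical expansion of $x-x^2$ in iterates of the tent map (see for example~\cite{Yar}).

Equations of the form~\eqref{eq:main} arise from algorithmic problems for semigroups. Let $g_1,\dots,g_n$ be elements of a group $G$, and consider the semigroup they generate.
\begin{enumerate}[(i)]
\item \emph{(Identity Problem)} Does it contain the neutral element?
\item \emph{(Group Problem)} Is it a group?
\end{enumerate}
For a module $\mY$ over $\Z[X_1^{\pm1},\dots,X_m^{\pm1}]$, the group $\mY\rtimes\Z^m$ consists of pairs with the product
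\[
(y,a)(y',a')=(y+X^ay',\,a+a').
\]
Taking $m=1$ and $\mY=\Z[X^{\pm1}]^k$ gives the wreath product $\Z^k\wr\Z$. Membership in sub-semigroups of $\Z\wr\Z$ is undecidable~\cite{LSZ}. In contrast, Dong proved (i) and (ii) decidable, first in $\Z\wr\Z$ for generators $(y,\pm1)$~\cite{Dong1}, then in all of $\Z\wr\Z$~\cite{Dong2}, and then in all finitely generated metabelian groups~\cite{Dong3}. Bodart and Dong~\cite{BD} proved decidability in virtually solvable matrix groups over the algebraic numbers. In Section~\ref{sec:groups} we determine the complexity of both problems in every finitely generated metabelian group.

\section{Main results}

A polynomial is given as a list of terms, with coefficients in binary and exponents in unary. For fixed $m$ this is equivalent to the dense encoding. Our first result is the classification of~\eqref{eq:main}. It is proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.

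\begin{thrm}\label{thm:main}
Let $m,k\ge1$. The number $n$ of unknowns is always part of the input.
\begin{enumerate}[(i)]
\item If $m\le2$ and $k$ is fixed, then $\Pos(m,k)$ is in PTIME.
\item If $m\le2$ and $k$ is part of the input, then $\Pos(m,k)$ is coNP-complete.
\item If $m\ge3$ is fixed, then $\Pos(m,k)$ is coNP-complete, whether $k$ is fixed or not.
\item If $m$ is part of the input, then $\Pos(m,k)$ is EXPSPACE-complete, whether $k$ is fixed or not.
\end{enumerate}
\end{thrm}

Homogeneity cannot be dropped, even for $m=k=1$. The next theorem, proved in Section~\ref{sec:lower}, strengthens Narendran's from systems to one equation.

\begin{thrm}\label{thm:undec}
Given $h_1,\dots,h_n,g\in\Z[X]$, it is undecidable whether $f_1h_1+\dots+f_nh_n=g$ has a solution over $\N[X]$. The same holds over $\N[X]\setminus\{0\}$.
\end{thrm}

The last two results are proved in Section~\ref{sec:groups}. The group is fixed, and its elements are given as words in a finite generating set.

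\begin{thrm}\label{thm:groups}
Let $G$ be a finitely generated metabelian group. If $G$ has a subgroup isomorphic to $\Z\wr\Z$, then the Identity Problem and the Group Problem in $G$ are coNP-complete. Otherwise both are in PTIME.
\end{thrm}

The tractable side includes the Baumslag--Solitar groups $\mathsf{BS}(1,p)$ and all polycyclic metabelian groups. The case of $\Z\wr\Z$ decided in~\cite{Dong1} is also tractable.

\begin{thrm}\label{thm:steps}
Fix $b\in\N$. For generators $(y_i,a_i)\in\Z\wr\Z$ with $|a_i|\le b$, the Identity Problem and the Group Problem are in PTIME.
\end{thrm}

We do not determine the complexity when $m$ is fixed and exponents are written in binary, or when $G$ is part of the input.

\section{Preliminaries}

The proofs omitted from this section are in Appendix~\ref{app}.

\subsection{Laurent polynomials and modules}

Write $[n]=\{1,\dots,n\}$ and $\A=\R[X_1^{\pm1},\dots,X_m^{\pm1}]$, and let $\|\cdot\|$ be the maximum norm. For $p\in\A$ and $v\in\R^m$, let $\deg_vp$ be the largest value of $v\cdot e$ over the monomials $X^e$ of $p$, with $\deg_v0=-\infty$. Let $\init_vp$ be the sum of the terms attaining this value. We apply $\deg_v$ and $\init_v$ to vectors $f\in\A^n$ coordinatewise. If $\deg_vf\le\alpha$, we define
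\[
\tp_{v,\alpha}(f)_i=\begin{cases}\init_vf_i&\text{if }\deg_vf_i=\alpha_i,\\0&\text{otherwise.}\end{cases}
\]
This is linear in $f$. The \emph{support} of $f$ is $\supp f=\{i\mid f_i\ne0\}$. We call $f$ \emph{non-negative} if all its coefficients are non-negative, and \emph{full} if $\supp f=[n]$.

A \emph{module} is a submodule $M\subseteq\A^n$ given by generators with rational coefficients. The elements of $M$ that use a prescribed finite set of monomials form a vector space defined over $\Q$. So a non-negative element of $M$ can always be replaced by one with the same monomials and coefficients in $\N$.

After multiplying by monomials, suppose the generators $\gamma_1,\dots,\gamma_s$ are vectors of polynomials of total degree at most $d$, where $d\ge1$. Fix an integer $D\ge(2nd)^{2^m}$ and put
\[
V=\operatorname{span}_\R\{X^e\gamma_j\mid j\in[s],\ e\in\N^m,\ e_1+\dots+e_m\le D-d\}.
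\]
We call the vectors $X^eu$ with $e\in\Z^m$ and $u\in V$ \emph{short}. Any two exponents occurring in a short vector differ by a vector of norm at most $D$. The following lemma is a quantitative form of the super Gr\"obner bases of~\cite{EMT}. It follows from a degree bound of Liang~\cite{Liang}.

\begin{lem}\label{lem:short}
Let $v\in\R^m$ and $\alpha\in(\R\cup\{-\infty\})^n$. Every $f\in M$ with $\deg_vf\le\alpha$ is a sum of short vectors $u$ with $\deg_vu\le\alpha$. Moreover, for a fixed number of variables, kernels of matrices and the elimination of variables or coordinates from a submodule can be computed in polynomial time.
\end{lem}

\subsection{Evaluation at positive points}

For $r\in\Rpp^m$, let $M(r)=\{f(r)\mid f\in M\}\subseteq\R^n$. An \emph{obstruction} is a non-zero vector $w\in\R_{\ge0}^n$ orthogonal to some $M(r)$. By Stiemke's theorem, there is no obstruction if and only if every $M(r)$ meets $\Rpp^n$. We call $M$ \emph{$k$-tame} if $M(r)$ has codimension at most $k$ for all but finitely many $r\in\Rpp^m$.

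\begin{lem}\label{lem:obs}
Fix $m$ and $k$. If $M$ has an obstruction, then an index in the support of some obstruction can be guessed and verified in polynomial time. If $M$ is $k$-tame, then one can find such an index, or decide that there is none, in deterministic polynomial time.
\end{lem}

\begin{lem}\label{lem:tame}
The module $M$ is $k$-tame if $m\le1$ and $M$ has rank at least $n-k$. It is also $k$-tame if $m=2$ and $M$ is the kernel of a $k\times n$ matrix.
\end{lem}

\section{A local-global principle with few directions}\label{sec:locglob}

For the application to groups we allow the degree constraints of~\cite{Dong3}. An \emph{instance} consists of a module $M\subseteq\A^n$, sets $I,J\subseteq[n]$ with $I\neq\emptyset$, and vectors $a_1,\dots,a_n\in\Z^m$. We take $D\ge\|a_i\|$ for all $i$. For $K\subseteq[n]$, let $\Max_w(K,f)$ be the set of $i\in K\cap\supp f$ for which $\deg_wf_i$ is maximal. Put $J_v=J\cup\{i\mid a_i\cdot v\ne0\}$.

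\begin{defn}
A vector $f$ is \emph{$(K,J')$-anchored at $w\in\R^m$} if it vanishes on $K$, or if some $i\in\Max_w(K,f)$ satisfies $i\in J'$ or $a_i\cdot w\ne0$.

A \emph{solution} is a non-negative $f\in M$ that is $(I,J)$-anchored at every $w\ne0$.

A \emph{local solution at $v\ne0$} is an $f\in M$ such that $\init_vf$ is non-negative and is $(\Max_v(I,f),J_v)$-anchored at every $w\in\R^m$.
\end{defn}

If $J=[n]$, anchoring is automatic. So $\Pos(m,k)$ asks for a full solution when $J=[n]$ and $M$ is the kernel of $(h_{ji})$. Sums of solutions are solutions, and both notions are invariant under multiplication by monomials. A solution is a local solution at every $v\neq0$, as one sees from the directions $v+\varepsilon w$ with small $\varepsilon>0$. We use the following known principle.

\begin{thrm}[{\cite[Theorem~1.3]{EMT} for $J=[n]$; \cite[Theorem~3.8]{Dong3}}]\label{thm:known}
An instance has a full solution if and only if $M$ has no obstruction and there is a full local solution at every $v\in\R^m\setminus\{0\}$.
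\end{thrm}

Put $E=2nD$, and let $\mV$ be the set of primitive $v\in\Z^m$ with $\|v\|\le(mE)^m$. For fixed $m$, both $E$ and $|\mV|$ are polynomial in the size of the instance. The goal of this section is the following refinement.

\begin{thrm}\label{thm:few}
\leavevmode
\begin{enumerate}[(i)]
\item An instance has a full solution if and only if $M$ has no obstruction and there is a full local solution at every $v\in\mV$.
\item If there is a local solution at $v\in\mV$ with support $S$, then there is one with support $S$ and $-E\|v\|_1\le\deg_vf_i\le0$ for all $i\in S$.
\end{enumerate}
\end{thrm}

The first lemma allows an anchored vector to absorb error terms.

\begin{lem}\label{lem:absorb}
Let $\Lambda\le\Z^m$, let $K,J'\subseteq[n]$ and let $g,h\in\A^n$. Suppose that $g$ is non-negative and that $h_i$ is non-negative whenever $g_i=0$. Suppose also that, for each $i$, the exponents of $g_i$ and $h_i$ lie in one coset of $\Lambda$, and that this coset is the same for all $i\in K$.

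Then there is a polynomial $p$ with exponents in $\Lambda$ such that $pg+h$ is non-negative with support $\supp g\cup\supp h$. If $g$ does not vanish on $K$ and is $(K,J')$-anchored at every $w\in\R^m$, then $pg+h$ is also $(K,J')$-anchored at every $w$.
\end{lem}

\begin{proof}
Take $p=\rho\sum_{z\in\Lambda,\,\|z\|\le\rho}X^z$ with $\rho$ large. If $g_i\ne0$, every monomial of $h_i$ occurs in $pg_i$ with a coefficient that tends to infinity with $\rho$. This gives the first claim.

For the second, suppose first that $w\perp\Lambda$. All monomials in the coordinates $K$ then have the same $w$-degree, so $\Max_w(K,pg+h)\supseteq\Max_w(K,g)$. Otherwise let $\mu>0$ be the maximum of $|w\cdot z|$ over a fixed basis of $\Lambda$. The $w$-degrees of the monomials of $g$ and $h$ in the coordinates $K$ differ by $O(\mu)$, while $\deg_wp=\Omega(\rho\mu)$. The implied constants do not depend on $w$. So for large $\rho$ we have $\Max_w(K,pg+h)=\Max_w(K,g)$ for all such $w$.
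\end{proof}

Next we close the gaps between the degrees of a local solution.

\begin{lem}\label{lem:compress}
If there is a local solution at $v$ with support $S$, then there is one with support $S$ such that $\deg_vf_i=v\cdot b_i$ for all $i\in S$, where $b_i\in\Z^m$ and $\|b_i\|\le(n-1)D$.
\end{lem}

\begin{proof}
Let $f$ be a local solution with support $S$, and put $\alpha=\deg_vf$. Join $i,j\in S$ by an edge if $\alpha_i-\alpha_j=v\cdot z$ for some $z\in\Z^m$ with $\|z\|\le D$. If this graph is connected, a monomial multiple of $f$ has the required form. Otherwise we construct a local solution with support $S$ whose graph has fewer components.

Split $S=B\sqcup C$ with no edges between the parts, named so that $\alpha_i<\alpha_j$ for some $i\in B$ and $j\in C$. The numbers
\begin{equation}\label{eq:gaps}
\alpha_j-\alpha_i-v\cdot z\qquad(i\in B,\ j\in C,\ z\in\Z^m,\ \|z\|\le D)
\end{equation}
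are non-zero. Let $t$ be the least positive one, and write $t=v\cdot c$ with $c\in\Z^m$. Obtain $\beta$ from $\alpha$ by adding $t$ in the coordinates $B$. The graph of $\beta$ retains all edges and gains one between $B$ and $C$. It remains to find a local solution of degree $\beta$.

Write $g=\init_vf=g_B+g_C$ according to coordinates. By Lemma~\ref{lem:short}, $f$ is a sum of short vectors $u$ with $\deg_vu\le\alpha$. The support of each $\tp_{v,\alpha}(u)$ is a clique, so it lies in $B$ or in $C$. Let $f^B$ be the sum of those $u$ for which it is a non-empty subset of $B$, and let $f^C=f-f^B$. Then
\[
\tp_{v,\alpha}(f^B)=g_B,\qquad \tp_{v,\beta}(f^C)=\tp_{v,\alpha}(f^C)=g_C.
\]
Let $u$ be a summand of $f^B$. Take a monomial $X^e$ of $\tp_{v,\alpha}(u)_i$ with $i\in B$, and any monomial $X^{e'}$ of $u_j$ with $j\in C$. Then $\alpha_j-v\cdot e'=\alpha_j-\alpha_i-v\cdot(e'-e)$ is a non-negative number of the form~\eqref{eq:gaps}, so it is at least $t$. Hence $\deg_v(X^cf^B)\le\beta$, and
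\[
\tp_{v,\beta}(X^cf^B)=X^cg_B+h\qquad\text{with }\supp h\subseteq C.
\]
Let $K$ and $K'$ be the sets of maximizers of $\alpha$ and $\beta$ on $I\cap S$. Apply Lemma~\ref{lem:absorb} to $g_C$ and $X^cg_B+h$, with the lattice $\Z^m\cap v^\perp$ and the sets $K',J_v$. We get $p$ such that $f'=X^cf^B+pf^C$ has degree $\beta$ and the non-negative initial vector $X^cg_B+h+pg_C$.

We check anchoring, which is vacuous if $K=\emptyset$. The set $K$ is a clique. If $K\subseteq B$, then $K'=K$ and $\init_vf'$ agrees with $X^cg$ on $K$, so it is anchored. If $K\subseteq C$, then $\alpha_j-\alpha_i\ge t$ for $j\in K$ and $i\in B\cap I$. Therefore $K\subseteq K'\subseteq K\cup B$. So $g_C$ does not vanish on $K'$ and is $(K',J_v)$-anchored at every $w$, and the second claim of Lemma~\ref{lem:absorb} applies.
\end{proof}

A local solution with such degrees can be moved to other directions.

\begin{lem}\label{lem:move}
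Let $v,v'\ne0$. Suppose that $v\cdot z$ and $v'\cdot z$ have the same sign in $\{-,0,+\}$ for all $z\in\Z^m$ with $\|z\|\le E$. If there is a full local solution at $v'$, then there is one at $v$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:compress}, take a full local solution $f$ at $v'$ of degree $\alpha'=(v'\cdot b_i)_i$. Put
\[
\alpha=(v\cdot b_i)_i,\qquad g=\init_{v'}f,\qquad\Lambda=\Z^m\cap v^\perp\cap v'^\perp.
\]
By hypothesis, $\alpha$ and $\alpha'$ have the same set $K$ of maximizers on $I$, and $b_i-b_j\in\Lambda$ for $i,j\in K$. Also $J_v=J_{v'}$, and $a_i\in\Lambda$ for $i\notin J_v$. Define the \emph{class} of a monomial $X^e$ in coordinate $i$ to be $e-b_i$ modulo $\Lambda$. We identify each class with a fixed representative $c\in\Z^m$.

Write $f$ as a sum of short vectors $u$ with $\deg_{v'}u\le\alpha'$, and consider a summand with $\tp_{v',\alpha'}(u)\ne0$. Let $X^e$ occur in $\tp_{v',\alpha'}(u)_i$ and let $X^{e'}$ occur in $u_j$. The vector $z=(e-b_i)-(e'-b_j)$ has norm at most $E$. We have $v'\cdot z\ge0$, with equality exactly when $X^{e'}$ occurs in $\tp_{v',\alpha'}(u)_j$. The same then holds for $v\cdot z$. So all monomials of $\tp_{v',\alpha'}(u)$ have one class $c$, and
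\[
\deg_v(X^{-c}u)\le\alpha,\qquad\tp_{v,\alpha}(X^{-c}u)=X^{-c}\tp_{v',\alpha'}(u).
\]
Let $f^c\in M$ be the sum of $X^{-c}u$ over the summands of class $c$. Then $g^c=\tp_{v,\alpha}(f^c)$ is $X^{-c}$ times the part of $g$ of class $c$. The vectors $g^c$ are non-negative, their supports cover $[n]$, and the exponents of $g^c_i$ lie in $b_i+\Lambda$.

Choose $w_0\perp\Lambda$ that takes distinct values on the classes occurring in $g$. Among the classes occurring in the coordinates $K$, let $c_0$ maximize $w_0\cdot c_0$. For any $w\in\R^m$ and small $\varepsilon>0$,
\[
\Max_{w_0+\varepsilon w}(K,g)=\Max_w(K,g^{c_0}),\qquad a_i\cdot(w_0+\varepsilon w)=\varepsilon\,a_i\cdot w\quad(i\notin J_v).
\]
Hence $g^{c_0}$ is $(K,J_v)$-anchored at every $w$. Apply Lemma~\ref{lem:absorb} to $g^{c_0}$ and $\sum_cg^c$. For the resulting $p$, the vector $pf^{c_0}+\sum_cf^c$ is a full local solution at $v$.
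\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
(i) Let $v\ne0$. For each $z\in\Z^m$ with $\|z\|\le E$, impose $z\cdot x\ge1$, $z\cdot x=0$ or $z\cdot x\le-1$ according to the sign of $z\cdot v$. This defines a non-empty polyhedron that contains no line. By Cramer's rule, each of its vertices has a positive multiple $v'\in\mV$. The pair $v,v'$ satisfies the hypothesis of Lemma~\ref{lem:move}, so (i) follows from Theorem~\ref{thm:known}.

(ii) The degrees given by Lemma~\ref{lem:compress} differ by at most $E\|v\|_1$. Multiply by a monomial to make the largest one zero.
\end{proof}

\section{Upper bounds}\label{sec:upper}

Call an index $i$ \emph{dead} if $f_i=0$ for every solution $f$. Since solutions can be added, a full solution exists if and only if no index is dead. Our procedure searches for a dead index by recursion on $m$.

Let $v\in\mV$ and $\alpha\in\Z^n$. Make a unimodular change of coordinates on the exponents so that $v=(0,\dots,0,1)$. A product of $m-1$ B\'ezout steps does this with entries at most $(2\|v\|)^m$. For $f\in M$ with $\deg_vf\le\alpha$, let $\bar f$ be $\tp_{v,\alpha}(f)$ evaluated at $X_m=1$. The vectors $\bar f$ form a module $M_{v,\alpha}$ in $m-1$ variables. Let $K_\alpha$ be the set of maximizers of $\alpha$ on $I$. The \emph{residual instance} consists of $M_{v,\alpha}$, the sets $K_\alpha$ and $J_v$, and the vectors $a_i$ with their last coordinate deleted.

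By Lemma~\ref{lem:short}, $M_{v,\alpha}$ is generated by the vectors $\overline{X_m^{\theta}u}$ with $\theta\in\Z$, $u\in V$ and $\deg_v(X_m^\theta u)\le\alpha$. For each relevant $\theta$, finding them is linear algebra on $V$. So for fixed $m$ and polynomially bounded $\alpha$, the residual instance is computable in polynomial time.

\begin{lem}\label{lem:res}
Let $f\in M$ satisfy $\deg_vf\le\alpha$.
\begin{enumerate}[(i)]
\item If $f$ is a local solution at $v$, then $\bar f$ is a solution of the residual instance. If in addition $K_\alpha\cap J_v=\emptyset$, then $\bar f$ vanishes on $K_\alpha$.
\item If $K_\alpha\cap J_v\ne\emptyset$ and $\bar f$ is a full solution of the residual instance, then $f$ is a full local solution at $v$.
\item The modules $M_{v,\alpha}$ and $M$ have the same rank.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\bar f$ does not vanish on $K_\alpha$. Then $\Max_v(I,f)=K_\alpha\cap\supp\bar f$, and on this set $\init_vf$ is $\bar f$ times a single power of $X_m$. Also, $a_i$ has last coordinate zero for $i\notin J_v$. So anchoring of $\init_vf$ at $(w',w_m)$ is equivalent to anchoring of $\bar f$ at $w'$. For $w'=0$ it says that $K_\alpha\cap\supp\bar f$ meets $J_v$. This proves (i) and (ii).

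For (iii), rescale the coordinates so that $\alpha=0$. Let $\mathcal O$ be the valuation ring of rational functions of degree at most $0$ in $X_m$. The span of $M$ over the field of rational functions meets $\mathcal O^n$ in a direct summand, whose rank is that of $M$. Each element of this summand is a unit of $\mathcal O$ times an element of $M$. Hence $M_{v,\alpha}$ spans its reduction modulo the maximal ideal, which has the same rank.
\end{proof}

\medskip\noindent\textbf{Procedure \Test.} The input is an instance. The output is an index or the word \emph{full}.
\begin{enumerate}[(1)]
\item If $M$ has an obstruction, return an index in the support of one.
\item For each $v\in\mV$, set $\alpha=(0,\dots,0)$ and repeat the following.
\begin{enumerate}[(a)]
\item If $K_\alpha\cap J_v=\emptyset$, choose $i\in K_\alpha$. Otherwise run \Test{} on the residual instance. If it returns \emph{full}, move to the next $v$. If not, let $i$ be the index it returns.
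\item Decrease $\alpha_i$ by one. If now $\alpha_i<-E\|v\|_1$, return $i$.
\end{enumerate}
\item Return \emph{full}.
\end{enumerate}

\begin{prop}\label{prop:test}
If \Test{} returns an index, that index is dead. If it returns \emph{full}, there is a full solution.
\end{prop}

\begin{proof}
We use induction on $m$. For $m=0$ the set $\mV$ is empty, and the claim is Stiemke's theorem. If $w$ is an obstruction at $r$ and $f$ is a solution, then $\sum_jw_jf_j(r)=0$. Hence $f_i=0$ whenever $w_i>0$, so Step~(1) returns only dead indices.

Step~(2) maintains the following invariant:
\begin{equation}\label{eq:inv}
\text{every local solution $f$ at $v$ with $\deg_vf\le0$ satisfies $\deg_vf\le\alpha$.}
\end{equation}
Indeed, by Lemma~\ref{lem:res}(i) and induction, the index chosen in (a) satisfies $\bar f_i=0$. This means that $\deg_vf_i\le\alpha_i-1$.

If $i$ is not dead, Theorem~\ref{thm:few}(ii) gives a local solution with $\deg_vf\le0$ and $\deg_vf_i\ge-E\|v\|_1$. By~\eqref{eq:inv}, Step~(2) never returns $i$.

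Finally, if Step~(3) is reached, then Lemma~\ref{lem:res}(ii) gives a full local solution at every $v\in\mV$. Theorem~\ref{thm:few}(i) then gives a full solution.
\end{proof}

\begin{prop}\label{prop:time}
Fix $m$ and $k$.
\begin{enumerate}[(i)]
\item There is a non-deterministic polynomial-time procedure that outputs only dead indices, and that outputs one on some branch whenever one exists.
\item If $m\le2$ and $M$ is the kernel of a $k\times n$ matrix, then \Test{} runs in polynomial time.
\end{enumerate}
\end{prop}

\begin{proof}
Each call makes polynomially many recursive calls on instances of polynomial size, and the depth of the recursion is $m$. It remains to implement Step~(1).

For (i), either guess and verify an index as in Lemma~\ref{lem:obs}, or guess $v\in\mV$ and run its loop with non-deterministic recursive calls. The proof of~\eqref{eq:inv} uses only that these calls return dead indices, so every output is dead. If \Test{} returns an index, some branch reproduces it.

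For (ii), every residual module has at most one variable, and has rank at least $n-k$ by Lemma~\ref{lem:res}(iii). So all modules that occur are $k$-tame by Lemma~\ref{lem:tame}, and Lemma~\ref{lem:obs} applies.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
For (i)--(iii), compute the kernel of $(h_{ji})$ and apply Proposition~\ref{prop:time} with $I=J=[n]$ and all $a_i=0$.

For (iv), let $L$ be the input length. Written densely, the input has size $2^{L^{O(1)}}$. Computing the kernel, or passing to a residual instance, raises the dense size to a power $2^{O(m)}$ at most. This follows from the bounds on $D$, on $\mV$ and on the change of coordinates, together with Cramer's rule for the coefficients. The depth is $m$, so all instances have size at most $N=2^{2^{L^{O(1)}}}$.

For each active call we store $v$ and $\alpha$, which takes space $(\log N)^{O(1)}$. We do not store the modules. The bits of their generators are recomputed on demand, through at most $m+1$ layers of kernel computations on rational matrices. Each layer needs space $(\log N)^{O(1)}$~\cite{BGH,Bor}. For a given index, Step~(1) is an existential sentence in the at most $m+n$ real variables $r,w$. It can be decided in parallel time $((m+n)\log N)^{O(1)}$~\cite{Ren}, and hence in space of the same order~\cite{Bor}. The total space is $2^{L^{O(1)}}$.
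\end{proof}

\section{Lower bounds}\label{sec:lower}

All our coNP-hardness results come from one construction.

\begin{lem}\label{lem:sat}
From a $3$-CNF formula $\Phi$ one can compute in polynomial time vectors $h_1,\dots,h_n\in\Z[X]^k$, with coefficients in $\{0,\pm1,\pm2\}$, such that the following hold.
\begin{enumerate}[(i)]
\item If $\Phi$ is satisfiable, then $\sum_if_ih_i=0$ has only the zero solution over $\N[X]$.
\item If $\Phi$ is unsatisfiable, then it has a solution over $\N[X]\setminus\{0\}$ in which, for some $L$, every $f_i$ has degree at most $L$ and all of $1,X,\dots,X^L$ occur in $f_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Phi$ have variables $p_1,\dots,p_N$ and three literals in each clause. Take real variables $x_0,\dots,x_{N-1}$ and the constant $x_N=1/2$. The \emph{slacks} of the literals $p_j$ and $\neg p_j$ are
\[
s_j=2x_{j-1}-x_j,\qquad s'_j=2-2x_{j-1}-x_j.
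\]
Put $\delta=2^{-N-1}$ and $\eta=4^{-N}\delta^2/2$. Let $\ell_1,\dots,\ell_q$ be the following affine functions of $x$: all the slacks and, for each clause, the sum of its three slacks minus $3\delta$. Let $Q=\{x\mid\ell_1(x),\dots,\ell_q(x)\ge0\}$. This set is bounded, since $x_j/2\le x_{j-1}\le1-x_j/2$ on $Q$. All the $\ell_i$ are strictly positive at the point $x^*=(1/2,\dots,1/2)$.

With $\varphi(t)=t-t^2$ we have $s_js'_j=4\varphi(x_{j-1})-x_j-\varphi(x_j)$. By telescoping, the function
\begin{align*}
\ell_0(X,x)&=\eta-(X-x_0)^2-\sum_{j=1}^N4^{-j}s_js'_j\\
&=\eta-X^2+(2X-1)x_0+\sum_{j=1}^N4^{-j}x_j+4^{-N-1}
\end{align*}
is affine in $x$. Our system says that
\begin{equation}\label{eq:farkas}
f_0(X)\,\ell_0(X,x)+\sum_{i=1}^qf_i(X)\,\ell_i(x)=0
\end{equation}
identically in $x$. It consists of $N+1$ homogeneous linear equations.

Suppose $\Phi$ has a satisfying assignment. Going down from $j=N$, put $x_{j-1}=1-x_j/2$ if $p_j$ is true and $x_{j-1}=x_j/2$ if it is false. Each $x_j$ is a multiple of $2^{j-N-1}$ in $(0,1)$. False literals have slack $0$, and true literals have slack $2-2x_j\ge2^{1-N}>3\delta$. So $x\in Q$ and $\ell_0(x_0,x)=\eta>0$. Evaluating~\eqref{eq:farkas} at $(x_0,x)$ gives $f_0(x_0)=0$, so $f_0=0$. Evaluating at $(1,x^*)$ then gives $f_i=0$ for all $i$.

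Suppose $\Phi$ is unsatisfiable, and let $x\in Q$. Some $j$ has $s_j,s'_j\ge\delta$, since otherwise making $p_j$ true exactly when $s_j\ge\delta$ would satisfy $\Phi$. Hence $-\ell_0(X,x)$ is a monic quadratic in $X$ that is at least $\eta$ on $\R$. Apply P\'olya's theorem~\cite[Theorem~56]{HLP} at each vertex of $Q$. For large $L$, the coefficients of $1,X,\dots,X^L$ in $-(1+X)^{L-2}\ell_0$ are then strictly positive at every vertex. These coefficients are affine in $x$, so they are strictly positive on $Q$.

By Farkas' lemma and the identity $s_N+s'_N=1$, a rational affine function that is non-negative on $Q$ is a non-negative rational combination of $\ell_1,\dots,\ell_q$. If it is strictly positive on $Q$, we may first subtract a small multiple of $\sum_{i\ge1}\ell_i$, and so make all weights strictly positive. This solves~\eqref{eq:farkas} with $f_0=(1+X)^{L-2}$ and with all of $1,\dots,X^L$ occurring in $f_1,\dots,f_q$. We then clear the denominators of this solution.

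It remains to make the coefficients of the system small. Clear their denominators, and add unknowns $f_{i,l}$ with the equations $f_{i,0}=f_i$ and $f_{i,l+1}=2f_{i,l}$. Expanding each coefficient in binary gives the required form, and preserves (i) and (ii).
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Extra variables can be set to $1$, and trivial equations can be added. So it suffices to treat the smallest $m$ and $k$ in each case. Part (ii) is Lemma~\ref{lem:sat}.

For (iii), take a univariate system $(h_{ji})$ of $k$ equations, and form the single equation with coefficients
\[
H_i(X,Y,Z)=\sum_{j=1}^kh_{ji}(X)\,(Y-1)^{j-1}(Z-1)^{k-j}.
\]
Every solution of the system solves $\sum_if_iH_i=0$. Conversely, suppose this equation holds over $\N[X,Y,Z]\setminus\{0\}$. Its homogeneous part of degree $k-1$ in $Y-1$ and $Z-1$ shows that the non-zero polynomials $f_i(X,1,1)$ solve the system.

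For (iv), we use coverability in commutative semigroups. The input is a set of relations between monomials in $x_1,\dots,x_m$, together with monomials $x^a$ and $x^b$. The question is whether $x^a$ is congruent to a multiple of $x^b$. This is EXPSPACE-complete~\cite{MM,KM}. By adding generators for subproducts, we may assume that all monomials have degree at most two.

Let $q_1,\dots,q_s$ be the binomials of the relations together with $x^b$. A basis of $\Q[x]/(q_1,\dots,q_s)$ is given by the congruence classes containing no multiple of $x^b$, and all other monomials map to zero. Substitute $x_l=X_l-1$ and consider
\[
f_0\,x^a+\sum_{j=1}^s(f_j-f'_j)\,q_j=0.
\]
If the answer is yes, then $x^a$ is a $\Z[x]$-combination of the $q_j$, so there is a solution with $f_0=1$. Conversely, let a solution be given. As a polynomial in $x$, the unknown $f_0$ has non-negative coefficients and a positive constant term. No cancellation can then occur in the image of $f_0x^a$ in the quotient. So $x^a$ maps to zero, and the answer is yes.
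\end{proof}

We finish with the inhomogeneous problem. The encoding of multiplication modulo a cube is adapted from Dong's work on equations with monomial constraints~\cite{Dong4}. What we add is a way to enforce those constraints within one equation over $\N[X]$.

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
By the undecidability of Hilbert's tenth problem~\cite{Mat}, it is undecidable whether $x_1,\dots,x_n\in\N$ can satisfy given constraints of the forms ``$x_i=1$'' and ``$x_i+x_j=x_k$ and $x_ix_j=x_l$''.

Put $\nu=-Y-1$. Modulo $\nu^3$ we have $Y^z\equiv(-1)^z\bigl(1+z\nu+\binom z2\nu^2\bigr)$ for $z\in\N$. The congruence $\nu^2Y^{z_i}\equiv\nu^2$ thus says that $z_i$ is even, say $z_i=2x_i$. Given this, the two kinds of constraint are equivalent to
\[
Y^{z_i}\equiv Y^2\qquad\text{and}\qquad Y^{z_k}-Y^{z_i}-Y^{z_j}+1\equiv2\nu\,(Y^{z_l}-1).
\]
We obtain congruences $\sum_{i=1}^n s_{ji}(Y)Y^{z_i}\equiv s_{j0}(Y)$ for $j=0,\dots,q-1$. Put
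\[
s_i=\sum_jX^js_{ji}(X^q),\qquad P=(X^q+1)^3,\qquad R=X^q-1.
\]
Since $1,X,\dots,X^{q-1}$ is a basis of $\Z[X]$ over $\Z[X^q]$, the congruences hold together if and only if
\begin{equation}\label{eq:cong}
\sum_{i=1}^ns_iX^{qz_i}\equiv s_0\pmod P.
\end{equation}

Let $c_i=(n+1)^{n+1}+(n+1)^i$. If $\sum_it_ic_i=\sum_ic_i$ with $t_i\in\N$, then comparing sizes gives $\sum_it_i=n$. Uniqueness of digits in base $n+1$ then gives $t_i=1$ for all $i$. Now consider the equation
\[
\sum_{i=1}^nf_i\,(c_iP+Rs_i)+(f-f')\,PR=P\sum_{i=1}^nc_i+Rs_0.
\]
If~\eqref{eq:cong} holds, it has a solution with $f_i=X^{qz_i}$ and non-zero $f,f'\in\N[X]$. Conversely, take a solution over $\N[X]$. Reduction modulo $R$ gives $8\sum_ic_if_i\equiv8\sum_ic_i$. As the coefficients are non-negative, $f_i\in\N[X^q]$ and $f_i(1)=1$, so $f_i=X^{qz_i}$ for some $z_i$. Reduction modulo $P$ then gives~\eqref{eq:cong}, because $P$ is monic and coprime to $R$ over $\Q$.
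\end{proof}

\section{Application to wreath products and metabelian groups}\label{sec:groups}

Fix a finitely presented module $\mY$ over $\Z[X_1^{\pm1},\dots,X_m^{\pm1}]$. Let $g_i=(y_i,a_i)\in\mY\rtimes\Z^m$ for $i\in[n]$, with $y_i$ given by a vector of Laurent polynomials. Let $U$ be the set of $i$ such that $g_i$ occurs in a product equal to the neutral element. If $U\neq\emptyset$, it is the largest set of indices whose elements generate a group as a semigroup. The Identity Problem asks whether $U\ne\emptyset$, and the Group Problem asks whether $U=[n]$.

For $\emptyset\neq T\subseteq[n]$, let $\Lambda_T$ be the lattice generated by the $a_i$ with $i\in T$. Let $M_T$ be the real span of the vectors $f\in\Z[\Lambda_T]^T$ satisfying
\begin{equation}\label{eq:group}
\sum_{i\in T}f_iy_i=0,\qquad\sum_{i\in T}f_i\,(X^{a_i}-1)=0.
\end{equation}
After choosing a basis of $\Lambda_T$, we obtain an instance $\mI_T$ with module $M_T$, sets $I=T$ and $J=\emptyset$, and vectors $a_i$.

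This instance is computable in polynomial time. Indeed, a basis $z_1,\dots,z_j$ of $\Lambda_T$ in Hermite normal form has polynomially bounded entries. We adjoin variables for the $X_l^{-1}$ and the $X^{\pm z_l}$, with their defining relations, and eliminate using Lemma~\ref{lem:short}.

We use the following criterion of Dong, applied to the lattice $\Lambda_T$.

\begin{prop}[{\cite[Sections~3.1 and~3.2]{Dong3}}]\label{prop:dong}
The semigroup generated by $\{g_i\mid i\in T\}$ is a group if and only if~\eqref{eq:group} has a solution with all $f_i\in\N[\Lambda_T]\setminus\{0\}$ that is $(T,\emptyset)$-anchored in every non-zero direction.
\end{prop}

Equivalently, this semigroup is a group if and only if $\mI_T$ has a full solution. Dead indices now let us avoid trying all subsets $T$.

\begin{prop}\label{prop:U}
Deciding whether $i\in U$ is in coNP. It is in PTIME on any class of inputs for which one can, in polynomial time, find a dead index of $\mI_T$ or decide that there is none.
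\end{prop}

\begin{proof}
At most $(n+1)^m$ subspaces $W\subseteq\R^m$ are spanned by subsets of the $a_i$. For each of them, start with $T=\{i\mid a_i\in W\}$. While $T$ is non-empty, $\Lambda_T$ spans $W$ and $\mI_T$ has a dead index, delete such an index from $T$. If we stop with a full solution, put $T_W=T$. Otherwise put $T_W=\emptyset$. By Proposition~\ref{prop:dong}, $T_W\subseteq U$.

Suppose that $U\ne\emptyset$ and that $W$ is spanned by $\Lambda_U$. Initially $U\subseteq T$. As long as this holds, $\Lambda_U$ and $\Lambda_T$ both span $W$. A full solution of $\mI_U$, extended by zeros, is then a solution of $\mI_T$. So no index of $U$ is ever deleted, and $T_W=U$. Thus $U=\bigcup_WT_W$, which proves the second claim.

To certify that $i\notin U$, give for each $W$ a sequence of deletions after which $i\notin T$ or $\Lambda_T$ no longer spans $W$. Each deletion is certified by Proposition~\ref{prop:time}(i). By the above, such sequences exist if and only if $i\notin U$.
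\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steps}]
If $\Lambda_T=0$, then $\mI_T$ is a linear program. Otherwise $\Lambda_T=d\Z$ with $1\le d\le b$. Separating exponents modulo $d$ turns~\eqref{eq:group} into at most $b+1$ equations over $\Z[X^{\pm d}]$. Apply Propositions~\ref{prop:time}(ii) and~\ref{prop:U}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
\emph{Membership in coNP.}
We use a Magnus embedding, much as in~\cite{Dong3}. Let $x_1,\dots,x_m$ generate $G$, let $G'$ be its commutator subgroup, and let $\pi\colon\Z^m\to G/G'$ send the standard basis to the classes of the $x_l$. The group
\[
\widetilde G=\{(g,a)\in G\times\Z^m\mid gG'=\pi(a)\}
\]
is finitely generated. It maps onto $G$ with central kernel $\ker\pi$, and onto $\Z^m$ with abelian kernel $G'$. Writing $\Delta$ for augmentation ideals, put $\mY=\Delta(\widetilde G)/\Delta(G')\Delta(\widetilde G)$. This is a finitely generated $\Z[\Z^m]$-module, and there is an exact sequence~\cite[Section~VI.6]{HS}
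\begin{equation}\label{eq:exact}
0\longrightarrow G'\longrightarrow\mY\longrightarrow\Delta(\Z^m)\longrightarrow0.
\end{equation}
The map $\tilde g=(g,a)\mapsto(\tilde g-1,a)$ embeds $\widetilde G$ in $\mY\rtimes\Z^m$. For $(y,a)$ in its image, the right-hand map of~\eqref{eq:exact} sends $y$ to $X^a-1$.

Lift the input words to $\widetilde G$, and add a basis of $\ker\pi$ together with its inverses. This takes polynomial time. An input word occurs in a product equal to the neutral element of $G$ exactly when its lift has index in $U$. By Proposition~\ref{prop:U}, both problems are in coNP.

\medskip\emph{Hardness when $\Z\wr\Z\le G$.}
Take $h_1,\dots,h_n$ from Lemma~\ref{lem:sat}, and consider in $\Z^k\wr\Z$ the elements
\[
(h_1,1),\qquad(0,-1),\qquad(h_1,0),\dots,(h_n,0).
\]
A non-empty product equal to the neutral element uses some letter other than $(0,-1)$. It therefore gives a non-zero solution of $\sum_if_ih_i=0$ over $\N[X^{\pm1}]$. So if $\Phi$ is satisfiable, the semigroup does not contain the neutral element.

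If $\Phi$ is unsatisfiable, take the solution in Lemma~\ref{lem:sat}(ii) and build a word as follows. For $e=0,\dots,L$ in turn, write each $(h_i,0)$ as many times as the coefficient of $X^e$ in $2f_i$, but one time fewer for $i=1$, and then write $(h_1,1)$. End with $L+1$ copies of $(0,-1)$. The product is $(2\sum_if_ih_i,0)=(0,0)$, and every letter is used. So the semigroup is a group.

The map $(y,a)\mapsto\bigl(\sum_{j=1}^kX^{j-1}y_j(X^k),\,ka\bigr)$ embeds $\Z^k\wr\Z$ in $\Z\wr\Z$. The $h_i$ have bounded coefficients, so the images of our elements are words of polynomial length in $\Z\wr\Z$, and hence in $G$.

\medskip\emph{Polynomial time when $\Z\wr\Z\not\le G$.}
First we show that $G'\otimes\Q$ has finite dimension. By~\eqref{eq:exact} it is a finitely generated module over $\Q[\Z^m]$, where $X_l$ acts as conjugation by $x_l$. If its dimension were infinite, some associated prime $\mathfrak p$ would not be maximal, and some $X_l$ would be transcendental modulo $\mathfrak p$. Choose $y\in G'$ whose image in $G'\otimes\Q$ has annihilator $\mathfrak p$. The conjugates of $y$ by the powers of $x_l$ are then linearly independent. So $y$ and $x_l$ generate $\Z\wr\Z$, a contradiction.

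Fix $T$, and let $M^\circ\supseteq M_T$ be the module defined by the second equation of~\eqref{eq:group} alone. By~\eqref{eq:exact}, the map $f\mapsto\sum_if_iy_i$ sends $M^\circ$ into $G'\otimes\R$, and its kernel is $M_T$. For $z\in\Lambda_T$, let $\chi_z$ be the monic characteristic polynomial of $X^z$ on $G'\otimes\R$. Then
\begin{equation}\label{eq:chi}
\chi_z(X^z)\,M^\circ\subseteq M_T.
\end{equation}
Letting $z$ run through a basis of $\Lambda_T$ shows that $M_T(r)=M^\circ(r)$ for all but finitely many $r$. For $r\ne(1,\dots,1)$, the row $(r^{a_i}-1)_i$ is non-zero, and the Koszul relations show that $M^\circ(r)$ is a hyperplane. So $M_T$ is $1$-tame. By Lemma~\ref{lem:obs}, in polynomial time we either find a dead index or learn that there is no obstruction.

In the second case we claim that $\mI_T$ has a full solution. Some $f\in M_T$ has $f_i(1,\dots,1)>0$ for all $i$. Differentiating the second equation of~\eqref{eq:group} at that point gives $\sum_if_i(1,\dots,1)\,a_i=0$. So the $a_i$ generate a group as a semigroup. Proposition~\ref{prop:dong} with $\mY=0$ now gives a full solution $f^\circ$ of the instance with $M^\circ$ in place of $M_T$.

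For a direction $v\ne0$, choose $z\in\Lambda_T$ with $v\cdot z>0$. Then $\init_v\chi_z(X^z)$ is a monomial with coefficient $1$. By~\eqref{eq:chi}, $\chi_z(X^z)f^\circ$ is a full local solution of $\mI_T$ at $v$. Theorem~\ref{thm:known} proves the claim, and Proposition~\ref{prop:U} completes the proof.
\end{proof}

\appendix
\section{Omitted proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Homogenize the generators to degree $d$ with a new variable $X_0$. Let $M^h$ be the graded submodule of $\R[X_0,\dots,X_m]^n$ that they generate, and let $\tau$ be the Krull dimension of the quotient. By~\cite[Theorem~37]{Liang}, for every monomial order the reduced Gr\"obner basis of $M^h$ has degree at most
\[
2\Bigl[\tfrac12\bigl((dn)^{m+1-\tau}n+d\bigr)\Bigr]^{2^{\tau-1}}\quad\text{if }\tau\ge1,\qquad dn(m+1)-m\quad\text{if }\tau=0.
\]
Both bounds are at most $D$, so the basis elements dehomogenize into $V$.

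Order the monomials $X_0^{e_0}X^e$ in coordinate $i$ by the following criteria in turn. Compare total degrees. Next, let coordinates with $\alpha_i=-\infty$ be larger than the others. Next, compare the weights $v\cdot e-\alpha_i$, reading $\alpha_i=-\infty$ as $0$. Break the remaining ties by a fixed monomial order.

Some monomial multiple of $f$ is the dehomogenization of a homogeneous $F\in M^h$. The division algorithm writes $F$ as a sum of terms times basis elements, each with leading monomial at most that of $F$. So each summand vanishes in the coordinates with $\alpha_i=-\infty$, and has no weight larger than the largest weight in $F$. Dehomogenizing and dividing by the monomial gives the first claim.

For the kernel of a $k\times n$ matrix $H$, apply the first claim to the module $\{(Hf,f)\mid f\in\A^n\}$. Take $v=0$, with $\alpha_i=-\infty$ in the first $k$ coordinates and $\alpha_i=0$ in the others. The kernel is then generated by the elements of $V$ whose first $k$ coordinates vanish.

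For elimination, order the monomials of $M^h$ by total degree and then by an elimination order on their dehomogenizations. An echelon basis of the degree-$D$ part of $M^h$ dehomogenizes to a Gr\"obner basis for the elimination order. For fixed $m$, both computations are Gaussian eliminations of polynomial size.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:obs}]
Let $\Gamma$ be the matrix whose columns are the generators, and put $B=\Gamma\Gamma^{\mathsf T}$. Then $M(r)^\perp=\ker B(r)$. In polynomial time we compute the polynomials $c_j$ and the polynomial matrices $\Pi_j$ defined by
\[
\det(\lambda+B)=\sum_jc_j\lambda^j,\qquad\operatorname{adj}(\lambda+B)=\sum_j\Pi_j\lambda^j.
\]
Since $B(r)$ is real symmetric, $\kappa=\dim\ker B(r)$ is the least $j$ with $c_j(r)\ne0$. Diagonalizing $B(r)$ shows that, for $\kappa\ge1$, the matrix $\Pi_{\kappa-1}(r)$ is $c_\kappa(r)$ times the orthogonal projection onto $\ker B(r)$.

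So there is an obstruction $w$ with $w_i>0$, at a point where the kernel has dimension $\kappa$, if and only if some $\kappa$ columns $\pi_1,\dots,\pi_\kappa$ of $\Pi_{\kappa-1}$ satisfy
\begin{multline}\label{eq:sentence}
\exists r\in\Rpp^m\ \exists\mu\in\R^\kappa\colon\quad c_0(r)=\dots=c_{\kappa-1}(r)=0,\quad c_\kappa(r)\ne0,\\
\sum_l\mu_l\pi_l(r)\ge0,\quad\sum_l\mu_l\pi_l(r)_i>0.
\end{multline}
For bounded $\kappa$ this sentence has boundedly many variables, so it is decidable in polynomial time~\cite{Col}.

For the first claim, take an obstruction at $r$ with minimal support $S$. The rows $S$ of $\Gamma(r)$ have a one-dimensional left kernel, since otherwise the support could be reduced. We guess $S$ and check~\eqref{eq:sentence} for this submatrix with $\kappa=1$.

For the second claim, we may assume $k\le n$. Check~\eqref{eq:sentence} for all $\kappa\le k$, all indices and all choices of columns. The remaining points form the finite set $\{r\in\Rpp^m\mid c_0(r)=\dots=c_k(r)=0\}$. Cylindrical algebraic decomposition~\cite{Col} lists them in polynomial time, each with coordinates in a real number field of polynomial degree. At each such point and for each $i$, we solve the linear program $w\ge0$, $w_i=1$, $w^{\mathsf T}\Gamma(r)=0$. Linear programming over a real number field takes time polynomial in the input size and the degree of the field~\cite{AB,Bel}.
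\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tame}]
For $m=0$ there is only one point. For $m=1$, the generator matrix has a non-zero minor of order at least $n-k$, and this minor has finitely many positive roots.

Let $m=2$. The quotient $\A^n/M$ embeds in $\A^k$, so it is torsion-free of rank at most $k$. It is therefore free at every prime of height one. Its non-free locus is closed and of codimension two, hence finite. At any other point $r$, its fibre $\R^n/M(r)$ has dimension at most $k$.
\end{proof}

\end{document}
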